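\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\UFM}{U_{\mathrm{FM}}}
\newcommand{\Rev}{\mathrm{Rev}}

\begin{document}
\title{How Far to Limit Market Entry: Half of the Providers Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regulator oversees a market in which every consumer must buy a plan from one of $n$ providers. She can run a Free Market, or make the providers compete for a limited number of places. Essaidi, Goldner and Weinberg showed that admitting $n-1$ providers raises consumer utility when values are i.i.d.\ with decreasing density and satisfy a strengthening of the monotone hazard rate (MHR) condition.

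We show that $\lceil n/2\rceil$ providers suffice, that they need not be symmetric, and that ordinary MHR with decreasing density is enough. The regulator needs no knowledge of the distributions. The fraction one half is optimal, even for i.i.d.\ uniform values. The proof bounds the utility lost by excluding a provider by the revenue he would have earned, at Free Market prices, had he been admitted. We extend the result to optional purchase and, beyond decreasing densities, to a class containing all log-concave densities. For that class the exact threshold in symmetric markets is $\lceil n/2\rceil$, and $n/2+O(\log n)$ suitably chosen providers suffice in asymmetric markets.
\end{abstract}

\section{Introduction}

An employer who offers health insurance rarely lists every plan on the market. She lists a few, and insurers bid for a place on the list. A short list makes insurers cut their prices, but it also denies some employees the plan that suits them best. The operator of a public insurance exchange faces the same choice.

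Essaidi, Goldner and Weinberg~\cite{EGW} model this choice for a \emph{regulator} who faces $n$ \emph{providers} and a population of \emph{consumers}, each of whom must buy one plan. They compare the \emph{Free Market}, in which everyone may sell, with \emph{Limited Entry}, in which the most expensive provider is turned away. Their main conclusion (Corollary~1.4 there) is that Limited Entry gives higher consumer utility when values are i.i.d., have decreasing density, and satisfy a condition they call $\mathrm{MHR}^+$.

Two features of the employer's problem lie outside that result. Her list may omit many providers, and each omission hurts more than the last because fewer substitutes remain. Also, providers differ, so the one she omits may be the one that most consumers want. With asymmetric providers there is no closed form for Free Market prices, and~\cite[Section~6]{EGW} leaves the utility comparison untreated for this reason.

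This paper asks: \emph{how many providers, possibly very different from one another, must be admitted for consumers to do better than in the Free Market?}

\subsection{Model and Results}

A consumer's values for the $n\ge2$ plans are drawn from $D=\times_i F_i$. In the Free Market each provider posts a price. We write $\UFM$ for the expected consumer utility in equilibrium and $\Rev$ for the providers' total revenue. Under \emph{$k$-Limited Entry}, the regulator shortlists $k+1$ providers by lottery, collects their prices, and admits the $k$ cheapest. We write $U_k$ for the resulting expected consumer utility. The Limited Entry setting of~\cite{EGW} is the case $k=n-1$. Since $U_k$ grows with $k$, guarantees for smaller $k$ are stronger.

Our main result is proved in Sections~\ref{sec:free} and~\ref{sec:compare}.

\begin{theorem}\label{thm:main}
Let $D=\times_iF_i$, where each $F_i$ is MHR and has decreasing density on $[0,\infty)$. Then the Free Market has a unique pure equilibrium, and for every integer $k$ with $n/2\le k\le n-1$,
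\[
U_k\;>\;\UFM+\Big(\frac{2k}{n}-1\Big)\Rev .
\]
In particular, consumers are strictly better off with $\lceil n/2\rceil$-Limited Entry than in the Free Market.
\end{theorem}

Here is the idea. Freeze the Free Market prices, and let $S$ be the set of admitted providers. Let $\pi_j(S)$ be the revenue that provider $j$ would earn at these prices if his only rivals were the other members of $S$. Competition for entry drives prices to zero, so each $j\in S$ hands $\pi_j(S)$ back to consumers. Our key inequality says that each $j\notin S$ costs consumers at most the same amount $\pi_j(S)$, however many others are excluded along with him. Now admit each provider on the toss of a fair coin. As $\pi_j(S)$ does not depend on $j$'s own coin, the two terms cancel in expectation, one provider at a time. The equilibrium prices never have to be computed.

Section~\ref{sec:optional} shows that the comparison survives when consumers may opt out by paying a fine. Section~\ref{sec:blc} drops decreasing density in favor of \emph{bi-log-concavity}, meaning that $F$ and $1-F$ are both log-concave. This covers the distributions of Theorem~\ref{thm:main} as well as every log-concave density, such as the Gaussian and the Gumbel. For symmetric markets we obtain exact thresholds. Let $V_m$ be the expected maximum of $m$ draws from $F$.

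\begin{theorem}\label{thm:sym}
Let $D=F^n$ with $F$ bi-log-concave, and let $p$ be the Free Market price, so that $\UFM=V_n-p$ and $U_k=V_k$. Let $1\le k\le n-1$.
\begin{enumerate}
\item We have $V_n-V_k\le \frac{(n-1)(n-k)}{nk}\,p$. Hence $U_k>\UFM$ when $k\ge\lceil n/2\rceil$.
\item Suppose that $F$ also has decreasing density. Then $V_n-V_k\le\frac{n(n-k)}{(n+1)(k+1)}\,p$ when $k\le n-3$, and $U_k>\UFM$ when $k\ge\lfloor n/2\rfloor$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:asym}
Let $D=\times_iF_i$, where the $F_i$ are bi-log-concave with overlapping supports.
\begin{enumerate}
\item We have $U_{n-1}>\UFM+(1-2/n)\Rev$.
\item For every integer $k$ with $n/2+2\ln n+3\le k\le n-1$, some shortlist of size $k+1$ and some tie-breaking order give consumers utility strictly above $\UFM$.
\end{enumerate}
\end{theorem}

The next proposition, proved in Appendix~\ref{app:examples}, marks the limits of these results. One half cannot be lowered, MHR cannot be relaxed to regularity in Theorem~\ref{thm:main}, and a lottery cannot be used in the second part of Theorem~\ref{thm:asym}.

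\begin{proposition}\label{prop:examples}
The following hold.
\begin{enumerate}
\item For every $n$, the constants and thresholds in Theorem~\ref{thm:sym} are optimal. In particular, i.i.d.\ uniform values give $U_k<\UFM$ for all $k<\lfloor n/2\rfloor$.
\item For every $n\ge3$, some $D$ with regular marginals of decreasing density has a Free Market equilibrium at which $U_k<\UFM$ for all $k\le n-1$.
\item For every $n\ge3$, some $D$ as in Theorem~\ref{thm:asym} has $U_k<\UFM$ for all $k\le n-2$.
\end{enumerate}
\end{proposition}

\subsection{Related Work}

The closest work is~\cite{EGW}, from which we take the model and the question. The Free Market itself is the random-utility oligopoly of Perloff and Salop~\cite{PS}. Caplin and Nalebuff~\cite{CN} prove that it has an equilibrium when densities are log-concave. Quint~\cite{Quint} shows that independent values with $F_i$ and $1-F_i$ log-concave yield demand that is log-concave in own price and has log-increasing differences. Section~\ref{sec:free} is a self-contained version of his analysis for mandatory purchase, and we do not count equilibrium existence or uniqueness as a contribution. Li~\cite{Li} recently proved existence under the same condition in a symmetric market with consumer search.

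The cost of losing \emph{one} provider from a \emph{symmetric} market is also well understood. Anderson, de~Palma and Nesterov~\cite{ADN} show that with a log-concave density a firm's profit is at least its marginal contribution to welfare, that is, $V_n-V_{n-1}\le p/n$. For such densities this is the case $k=n-1$ of Theorem~\ref{thm:sym}, and it already implies the utility comparison of~\cite{EGW}. Rhodes and Zhou~\cite{RZ} prove a related inequality for symmetric but correlated values in their study of personalized pricing.

Johnson, Rhodes and Wildenbeest~\cite{JRW} consider a platform that displays only the $k$ cheapest of $n$ sellers. For symmetric logit demand, they show that consumers can gain even when a large constant fraction of the sellers is hidden. Saban and Weintraub~\cite{SW} study the tradeoff between variety and price as a procurement problem with private costs. We know of no earlier result that identifies the fraction of providers needed across a nonparametric class of distributions, whether symmetric or not.

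\subsection{Brief Summary}

For the markets of~\cite{EGW} and their asymmetric counterparts, half of the providers competing for entry serve consumers better than all of them competing freely. The new tool is Proposition~\ref{prop:key}. It turns one provider's first-order condition into a bound that holds for every set of excluded rivals.

Two gaps remain, both for asymmetric markets. The threshold in Theorem~\ref{thm:main} is exact for even $n$, but our upper and lower bounds differ by one for odd $n$. We also do not know whether the logarithmic term in Theorem~\ref{thm:asym} is needed.

\section{Notation and Preliminaries}

Let $N=\{1,\dots,n\}$. The values $v_i\sim F_i$ are independent and have densities $f_i$. Providers have zero cost and set non-negative prices. All equilibria are in pure strategies. We write $x^+=\max\{x,0\}$.

We assume throughout that the supports \emph{overlap}: the open intervals $\{0<F_i<1\}$ have a common point. This is automatic in Theorems~\ref{thm:main} and~\ref{thm:sym}. It ensures that a provider who is in the market has positive demand at price zero, whatever his rivals charge. By continuity he can then earn a positive payoff at every small enough positive price.

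\medskip\noindent\textbf{Free Market Setting:} At prices $\vec p$, a consumer buys the plan with the largest net value $w_i:=v_i-p_i$, even if it is negative. Provider $j$ has demand $d_j(\vec p):=\Pr[w_j>\max_{i\ne j}w_i]$ and payoff $p_jd_j(\vec p)$. Let $G_i(x):=F_i(x+p_i)$ and $g_i(x):=f_i(x+p_i)$ be the CDF and density of $w_i$. For $S\subseteq N$ and $z\in\mathbb R$, put
\[
M_S:=\max_{i\in S}w_i\quad(\text{with }M_\emptyset:=-\infty),\qquad M^z_S:=\max\{z,M_S\}.
\]

\medskip\noindent\textbf{Limited Entry Setting:} The regulator announces a shortlist of $k+1$ providers. They set prices, the most expensive one is dropped and earns nothing, and consumers choose among the other $k$. The shortlist and the tie-breaking are uniformly random, except in the second part of Theorem~\ref{thm:asym}, where both are fixed in advance.\footnote{One could instead admit the $k$ cheapest of all $n$ providers. All-zero prices are an equilibrium of that game and give the same outcome. For $k<n-1$ that game has other equilibria as well, which the shortlist removes.}

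\begin{observation}\label{obs:zero}
With either form of tie-breaking, the shortlisted providers have a unique equilibrium, in which they all charge zero.
\end{observation}
\begin{proof}
If all charge zero, a provider who raises his price is dropped, so this is an equilibrium. Consider an equilibrium whose highest price is $q>0$. Nobody charges zero, since a small positive price below $q$ would be better. Every provider can therefore earn a positive payoff by undercutting all the others, so nobody is dropped with certainty. Thus ties are broken at random and $t\ge2$ providers charge $q$. Any of them can multiply his payoff by nearly $t/(t-1)$ with a slight price cut, a contradiction.
\end{proof}

\noindent\textbf{Consumer Utility:} In the Free Market, $\UFM=\E[M_N]$ and $\Rev=\sum_jp_jd_j(\vec p)$. For nonempty $S$ let $W(S):=\E[\max_{i\in S}v_i]$. By Observation~\ref{obs:zero}, $U_k$ is the average of $W(S)$ over all sets of size $k$. The regulator can also obtain $W(S)$ for a particular $S\ne N$: she shortlists $S$ and one more provider, who loses all ties.

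\subsection{Distributional Properties}

\begin{definition}[MHR]
$F$ is \emph{MHR} if $1-F$ is log-concave, or equivalently if the hazard rate $h=f/(1-F)$ is non-decreasing on $\{F<1\}$.
\end{definition}

We take $h$ to be right-continuous and set $f=0$ on $\{F=1\}$. Then $f$ is the right derivative of $F$ everywhere, and its derivative off a countable set. The weaker condition of \emph{regularity} asks that $x-1/h(x)$ be non-decreasing on the support.

\begin{definition}[Decreasing Density]
$F$ has \emph{decreasing density} if $F(0)=0$ and $f$ is non-increasing on $[0,\infty)$.
\end{definition}

\begin{definition}[Bi-Log-Concave~\cite{DKW}]
A distribution $F$ on $\mathbb R$ is \emph{bi-log-concave} if it is MHR and $F$ is log-concave. In that case $f/F$ is non-increasing on $\{F>0\}$.
\end{definition}

A CDF with decreasing density is concave on $[0,\infty)$ and hence log-concave. So MHR with decreasing density implies bi-log-concavity. So does log-concavity of the density~\cite{BB}.

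\begin{observation}\label{obs:blc}
If $F$ is bi-log-concave, then it has a finite mean, $f$ is bounded, and $f>0$ on $\{0<F<1\}$.
\end{observation}
\begin{proof}
Both tails are log-concave and so decay at least exponentially. Let $m$ be the median. For $x\le m$ we have $f(x)\le h(x)\le h(m)=2f(m)$, and for $x\ge m$ we have $f(x)\le f(x)/F(x)\le2f(m)$. Finally, if $f(x)=0$ and $F(x)<1$, then $h$ vanishes on $(-\infty,x]$, so $F(x)=0$.
\end{proof}

\section{Equilibrium in the Free Market Setting}\label{sec:free}

This section collects what we need about Free Market prices. Provider $j$ makes a sale when $v_j$ exceeds the threshold $Y_j:=\max_{i\ne j}\{v_i+p_j-p_i\}$. Thus
\[
d_j(\vec p)=\E[1-F_j(Y_j)],\qquad\text{and we define}\qquad s_j(\vec p):=\E[f_j(Y_j)].
\]
In the notation of~\cite{EGW} these are $1-F^*_{j,\vec p_{-j}}(p_j)$ and $f^*_{j,\vec p_{-j}}(p_j)$. The threshold has no atoms, so if $f_j$ is bounded then $\partial d_j/\partial p_j=-s_j$ by dominated convergence. The derivative of $j$'s payoff in his own price is then $d_j-p_js_j$.

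The first lemma says that an upper bound on the ratio $d_j/s_j$ survives when a floor is put under the threshold.

\begin{lemma}\label{lem:floor}
Let $F$ be MHR, let $c>0$, and let $Y$ be a random variable with $\E[1-F(Y)]\le c\,\E[f(Y)]$. Then the same inequality holds for $\max\{Y,b\}$, for every $b\in\mathbb R$.
\end{lemma}
\begin{proof}
Let $\psi:=cf-(1-F)$, so that $\E[\psi(Y)]\ge0$. We have $\psi=-(1-F)(1-ch)$ on $\{F<1\}$, and $\psi=0$ elsewhere. If $\psi(b)\ge0$, then $\psi\ge0$ on $[b,\infty)$ because $h$ is non-decreasing, and we are done. If $\psi(b)<0$, then $1-F$ and $1-ch$ are both positive and non-increasing on $(-\infty,b]$. So $\psi$ is non-decreasing there, and $\psi(\max\{Y,b\})\ge\psi(Y)$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $F_j$ be MHR and let the CDF of each rival be log-concave. Suppose that $p'_j-p'_i\ge p_j-p_i$ for all $i\neq j$, and let $c>0$. If $d_j(\vec p)\le c\,s_j(\vec p)$, then $d_j(\vec p\,')\le c\,s_j(\vec p\,')$.
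\end{lemma}
\begin{proof}
Let $Y,Y'$ be the two thresholds. Their CDFs are $C(x)=\prod_{i\ne j}F_i(x-t_i)$ and $\tilde C(x)=\prod_{i\ne j}F_i(x-t'_i)$, where $t_i=p_j-p_i\le p'_j-p'_i=t_i'$. Let $\rho=\tilde C/C$ on $\{C>0\}$ and $\rho=0$ elsewhere. By log-concavity $\rho$ is non-decreasing, and it tends to $1$ at $+\infty$. Its right-continuous version still satisfies $\tilde C=C\rho$, and is the CDF of some $Z\in[-\infty,\infty)$. So $Y'$ is distributed as $\max\{Y,Z\}$ with $Z$ independent of $Y$. Condition on $Z$ and apply Lemma~\ref{lem:floor}.
\end{proof}

\begin{corollary}\label{cor:quasi}
Let $F_j$ be MHR with bounded density, and let the CDF of each rival be log-concave. Then $j$'s payoff is quasi-concave in his price, and any price with $d_j=p_js_j>0$ is a best response.
\end{corollary}
\begin{proof}
Fix the rivals' prices. If the derivative of the payoff is non-positive at $q>0$, then Lemma~\ref{lem:mono} gives $d_j\le q\,s_j$ at every $q'>q$. So the derivative at $q'$ is non-positive, and it is negative if $s_j>0$ there. Both claims follow.
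\end{proof}

\begin{proposition}\label{prop:eq}
If every $F_i$ is bi-log-concave, the Free Market has a unique equilibrium $\vec p$. It satisfies $d_j(\vec p)=p_js_j(\vec p)>0$ for all $j$.
\end{proposition}
\begin{proof}
Overlap and Observation~\ref{obs:blc} give $d_j(\vec0),s_j(\vec0)>0$. Let $T:=\max_jd_j(\vec0)/s_j(\vec0)$. If all rivals charge at most $T$ and $p_j\ge T$, then Lemma~\ref{lem:mono} gives $d_j\le Ts_j\le p_js_j$. So no price above $T$ does better than $T$, and an equilibrium of the game restricted to $[0,T]^n$ is an equilibrium of the full game. A game on compact intervals whose payoffs are continuous, and quasi-concave in own action, has a pure equilibrium~\cite{Debreu}. This proves existence.

In any equilibrium all payoffs are positive, so the first-order conditions $d_j=p_js_j>0$ hold. Suppose $\vec p\ne\vec p\,'$ are both equilibria, labeled so that $\max_i(p'_i-p_i)>0$, and let $j$ attain this maximum. Lemma~\ref{lem:mono} gives $d_j(\vec p\,')\le p_js_j(\vec p\,')<p'_js_j(\vec p\,')$, a contradiction.
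\end{proof}

\section{Comparing Consumer Utilities}\label{sec:compare}

In this section every $F_i$ is bi-log-concave and $\vec p$ is the Free Market equilibrium. The argument has three steps:
\begin{itemize}
\item Divide the utility lost through exclusion among the excluded providers.
\item Bound each one's part by the revenue he would earn against the admitted set.
\item Average over a random admitted set.
\end{itemize}

Fix $z\in\mathbb R$, which plays the role of a utility that the consumer can always fall back on. For $S\subseteq N$ define
\begin{align*}
\pi_j(S)&:=p_j\Pr\big[w_j>M^z_{S\setminus j}\big] &&(j\in N),\\
L_j(S)&:=\E\big[(w_j-M^z_S)\cdot\I(w_j>M^z_{N\setminus j})\big] &&(j\notin S).
\end{align*}
So $L_j(S)$ is what $j$'s Free Market customers lose when they are confined to $S$ at unchanged prices. Ties have probability zero, and therefore
\begin{equation}\label{eq:split}
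\E[M^z_N]-\E[M^z_S]=\sum_{j\notin S}L_j(S).
\end{equation}
Note also that $\pi_j(S)$ does not depend on whether $j\in S$, and that $\pi_j(S)\ge\pi_j(N)$.

\begin{proposition}\label{prop:key}
Let $j\notin S$, and let $\lambda\ge1$ be such that $g_j(y)\le\lambda g_j(x)$ whenever $z\le x\le y$. Then
\[
L_j(S)\le\lambda\,\pi_j(S).
\]
If $S=N\setminus j$, then $L_j(S)\le\pi_j(S)$ with no condition on $g_j$.
\end{proposition}
\begin{proof}
Let $B:=N\setminus(S\cup j)$ be the set of other excluded providers, and put
\[
H(x):=\Pr[M^z_S\le x],\qquad Q(x):=\Pr[M_B\le x],\qquad K(x):=\int_{-\infty}^xH(t)\,dt=\E[(x-M^z_S)^+].
\]
The product $KQ$ is continuous and non-decreasing, and it vanishes on $(-\infty,z]$. Let $\nu$ be its Lebesgue--Stieltjes measure. By independence and Tonelli's theorem,
\begin{equation}\label{eq:loss}
L_j(S)=\E[K(w_j)Q(w_j)]=\int(1-G_j)\,d\nu .
\end{equation}

\emph{Step 1: $\nu$ is a mixture of floored thresholds.} Let $\mu:=K/H$ on $\{H>0\}$ and $\mu:=0$ elsewhere, so that $K=\mu H$ everywhere. The function $H(x)=\I(x\ge z)\prod_{i\in S}G_i(x)$ is log-concave. Hence
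\[
\mu(x)=\int_0^\infty\frac{H(x-t)}{H(x)}\,dt
\]
is non-decreasing on $\{H>0\}$. Let $x_0:=\inf\{H>0\}\ge z$. Then $\mu$ is continuous on $(x_0,\infty)$ and $0\le\mu(x)\le(x-x_0)^+$. So $\mu$ is continuous and non-decreasing on $\mathbb R$, and $d\mu$ is a non-negative measure on $[z,\infty)$.

For $b\ge z$, the variable $M^b_{N\setminus j}$ has CDF $\I(x\ge b)H(x)Q(x)$. Therefore
\[
\int\Pr\big[M^b_{N\setminus j}\le x\big]\,d\mu(b)=\mu(x)H(x)Q(x)=K(x)Q(x).
\]
It follows that $\int\phi\,d\nu=\int\E[\phi(M^b_{N\setminus j})]\,d\mu(b)$ for every measurable $\phi\ge0$.

\emph{Step 2: apply the first-order condition.} Provider $j$'s first-order condition reads $\E[1-G_j(M_{N\setminus j})]=p_j\E[g_j(M_{N\setminus j})]$. As $G_j$ is MHR, Lemma~\ref{lem:floor} gives
\begin{equation}\label{eq:foc}
\E\big[1-G_j(M^b_{N\setminus j})\big]\le p_j\,\E\big[g_j(M^b_{N\setminus j})\big]\qquad\text{for all }b\ge z.
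\end{equation}
Integrate against $d\mu(b)$. By Step~1 and~\eqref{eq:loss}, and then the product rule for $d(KQ)$,
\begin{equation}\label{eq:two}
L_j(S)\le p_j\int g_j\,d\nu=p_j\Big(\int g_jHQ\,dx+\int g_jK\,dQ\Big).
\end{equation}
If $B=\emptyset$ then $Q\equiv1$, and the right side equals $p_j\int g_jH\,dx=\pi_j(S)$. This proves the last claim of the proposition.

\emph{Step 3: absorb the other excluded providers.} Since $H$ vanishes below $z$, the condition on $g_j$ gives $g_j(y)K(y)\le\lambda\int_{-\infty}^yg_j(x)H(x)\,dx$ for every $y$. Integrating against $dQ(y)$ yields
\[
\int g_jK\,dQ\le\lambda\int g_jH\,(1-Q)\,dx .
\]
Substituting in~\eqref{eq:two} and using $\lambda\ge1$, we get $L_j(S)\le\lambda p_j\int g_jH\,dx=\lambda\pi_j(S)$.
\end{proof}

With decreasing densities, there is a choice of $z$ that allows $\lambda=1$ and leaves the Free Market unaffected.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
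Proposition~\ref{prop:eq} gives the unique equilibrium $\vec p$. Take $z:=-\min_ip_i<0$. Each $g_j$ is non-increasing on $[-p_j,\infty)\supseteq[z,\infty)$, so Proposition~\ref{prop:key} applies with $\lambda=1$. The cheapest plan has net value above $z$ almost surely, so
\[
\E[M^z_N]=\UFM\qquad\text{and}\qquad\sum_j\pi_j(N)=\Rev .
\]

Set $W(\emptyset):=0$. We claim that for every $S$,
\begin{equation}\label{eq:gain}
W(S)\ge\E[M^z_S]+\sum_{i\in S}\pi_i(S).
\end{equation}
The right side is the expectation of $M^z_S+\sum_{i\in S}p_i\I(w_i>M^z_{S\setminus i})$. Almost surely, this equals $v_i$ for some $i\in S$ or else equals $z$. Values are non-negative and $z<0$, so~\eqref{eq:gain} holds, and it is strict for $S=\emptyset$. Combining~\eqref{eq:gain} with~\eqref{eq:split} and Proposition~\ref{prop:key},
\[
W(S)-\UFM\;\ge\;\sum_{j\in S}\pi_j(S)-\sum_{j\notin S}\pi_j(S).
\]

Now let $S$ contain each provider independently with probability $\theta:=k/n\in[1/2,1)$. Then $\pi_j(S)$ is independent of the event $j\in S$, and $S$ is empty with positive probability. Hence
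\begin{equation}\label{eq:coin}
\E_S[W(S)]-\UFM>(2\theta-1)\sum_j\E_S[\pi_j(S)]\ge(2\theta-1)\Rev .
\end{equation}

It remains to fix the size of $S$. For $0\le m\le n$, let $u_m$ be the average of $W$ over sets of size $m$. With $\sigma$ a uniformly random ordering of $N$,
\[
u_{m+1}-u_m=\E\big[(v_{\sigma(n)}-\max\{0,v_{\sigma(1)},\dots,v_{\sigma(m)}\})^+\big]\qquad(0\le m<n),
\]
which is non-increasing in $m$. So $u_m$ is concave. Since $\E|S|=k$, Jensen's inequality gives $U_k=u_k\ge\E[u_{|S|}]=\E_S[W(S)]$. Together with~\eqref{eq:coin}, this proves the theorem.
\end{proof}

\section{Extension: Optional Purchase}\label{sec:optional}

Suppose that a consumer may decline every plan and pay a fine $c\in[0,\infty)$, for utility $-c$. The case $c=0$ is an ordinary market with no mandate.

\begin{proposition}
Let $D$ be as in Theorem~\ref{thm:main}. For every fine $c$, the Free Market has an equilibrium, and every equilibrium satisfies $U_k\ge\UFM+(2k/n-1)\Rev$ for $n/2\le k\le n-1$.
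\end{proposition}
\begin{proof}
A small positive price still earns a positive payoff. So Observation~\ref{obs:zero} holds, everyone buys under Limited Entry, and $U_k$ is unchanged.

In the Free Market, treat opting out as one more rival, with value $-c$ and price fixed at $0$. Its CDF is a step function and is log-concave. The proof of Lemma~\ref{lem:mono} did not use that rivals have densities, so the lemma still applies. Demand is Lipschitz, with right derivative $-s_j$ in own price. Reading derivatives as right derivatives, the proofs of quasi-concavity and existence in Section~\ref{sec:free} go through, and every equilibrium has $p_j>0$ and $d_j\le p_js_j$.

The last inequality is~\eqref{eq:foc} at $b=-c$, and Lemma~\ref{lem:floor} extends it to all $b\ge-c$. Proposition~\ref{prop:key} used equilibrium only through~\eqref{eq:foc}, so it holds for every $z\ge-c$. Take $z:=\max\{-c,-\min_ip_i\}\le0$. As before, we may use $\lambda=1$, and we have $\E[M^z_N]=\UFM$ and $\sum_j\pi_j(N)=\Rev$. The proof of Theorem~\ref{thm:main} now applies with weak inequalities.
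\end{proof}

\section{Extension: Bi-Log-Concave Distributions}\label{sec:blc}

We return to mandatory purchase. Densities may now rise before they fall, and values may be unbounded below.

\subsection{Symmetric Providers}

We use Chebyshev's integral inequality in the following form. Let $a,b,J$ be positive functions on $(0,1)$, with $a$ and $b$ integrable. If $J$ and $a/(bJ)$ are both non-increasing, then they are non-negatively correlated under the weight $b$, that is,
\begin{equation}\label{eq:cheb}
\int_0^1\frac aJ\cdot\int_0^1bJ\;\le\;\int_0^1a\cdot\int_0^1b .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The equilibrium is unique and hence symmetric. The first-order condition gives the familiar formula $1/p=n(n-1)\int f^2F^{n-2}\,dx$~\cite{PS,EGW}. Also $V_n-V_k=\int(F^k-F^n)\,dx$. Substituting $u=F(x)$ and writing $I(u):=f(F^{-1}(u))>0$,
\begin{equation}\label{eq:ratio}
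\frac{V_n-V_k}{p}=n(n-1)\int_0^1\frac{u^k-u^n}{I(u)}\,du\cdot\int_0^1u^{n-2}I(u)\,du .
\end{equation}
Bi-log-concavity says that $I(u)/u$ and $(1-u)/I(u)$ are non-increasing. Let $m:=n-k$.

For the first part, take $J=I/u$, $a=u^{k-1}-u^{n-1}$ and $b=u^{n-1}$. Then
\[
\frac a{bJ}=\frac{1-u}{I(u)}\,\big(1+u^{-1}+\dots+u^{1-m}\big)
\]
is non-increasing. By~\eqref{eq:cheb}, the ratio~\eqref{eq:ratio} is at most $n(n-1)(\frac1k-\frac1n)\frac1n=\frac{(n-1)(n-k)}{nk}$. This is below $1$ when $k\ge n/2$.

For the second part, $I$ itself is non-increasing. Take $J=I$, $a=u^k-u^n$ and $b=u^{n-2}$. Then
\[
\frac a{bJ}=\frac{1-u}{I(u)}\,\big(u+1+\dots+u^{2-m}\big).
\]
For $m\ge3$ this is non-increasing, because $u+u^{-1}$ is non-increasing on $(0,1)$. So~\eqref{eq:ratio} is at most $n(\frac1{k+1}-\frac1{n+1})=\frac{n(n-k)}{(n+1)(k+1)}$.

The only case of the threshold not covered by the first part is $n$ odd and $k=(n-1)/2$. If $n\ge5$, then $m\ge3$ and the bound just proved equals $n/(n+1)<1$. If $n=3$, note that $u-u^3<2u(1-u)$, and apply~\eqref{eq:cheb} with $J=I$, $a=2u(1-u)$ and $b=u$. The ratio is then strictly below $6\cdot\frac13\cdot\frac12=1$.
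\end{proof}

\subsection{Asymmetric Providers}

Without decreasing densities we can no longer take $\lambda=1$, and the consumer's utility may fall below $z$. We choose $z$ so that about $4\ln n$ plans exceed it on average. A slight bias in the coins then covers both problems.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
At zero prices, a consumer can pick the plan in $S$ that she would have picked at prices $\vec p$. So for nonempty $S$ and any $z$,
\begin{equation}\label{eq:gain2}
W(S)\;\ge\;\E[M_S]+\sum_{i\in S}p_i\Pr[w_i=M_S]\;\ge\;\E[M_S]+\sum_{i\in S}\pi_i(S).
\end{equation}

\emph{First part.} Let $S=N\setminus j$. The last claim of Proposition~\ref{prop:key} gives $\E[(w_j-M^z_S)^+]\le p_jd_j$. Letting $z\to-\infty$ gives $\UFM-\E[M_S]\le p_jd_j$. When $j$ is removed, the others keep their customers and gain his, who pay positive prices. So the middle sum in~\eqref{eq:gain2} exceeds $\Rev-p_jd_j$. Hence $W(N\setminus j)>\UFM+\Rev-2p_jd_j$, and we average over $j$.

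\emph{Second part: the coins.} Let $\tau:=2\ln(7n^2)$. The assumed range of $k$ implies $1<\tau<n$. The function $A(x):=\sum_j(1-G_j(x))$ falls continuously from $n$ to $0$, so we may choose $z$ with $A(z)=\tau$. Put $a_j:=G_j(z)$ and $r_j:=g_j(z)/a_j$, with $r_j:=\infty$ if $a_j=0$. Relabel the providers so that $r:=r_1$ is the largest $r_j$. Some $a_j$ is below $1$, so $r>0$ by Observation~\ref{obs:blc}. If $a_j>0$ and $z\le x\le y$, then
\begin{equation}\label{eq:dens}
g_j(y)\le\frac{g_j(y)}{G_j(y)}\le\frac{g_j(x)}{G_j(x)}\le\min\Big\{\frac{g_j(x)}{a_j},\,r\Big\}.
\end{equation}
So Proposition~\ref{prop:key} applies to such a $j$ with $\lambda=1/a_j$.

Let $S$ contain each $j$ independently with probability $\theta_j$, where
\[
\theta_1:=1,\qquad\theta_j:=\frac{1+a_j/n}{1+a_j}\in[\tfrac12,1]\quad(j\ne1).
\]
For each $j$, either $\theta_j=1$, or else $a_j>0$ and $\theta_j-(1-\theta_j)/a_j=1/n$. For $j\ne1$ we have $\theta_j\le\frac12+\frac{1-a_j}2+\frac1{2n}$, so
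\[
\sum_j\theta_j\le\frac n2+\frac\tau2+1\le k .
\]
Now use $M_S=M^z_S-(z-M_S)^+$ and $\E[M^z_N]\ge\UFM$. Combining~\eqref{eq:gain2}, \eqref{eq:split} and Proposition~\ref{prop:key}, and averaging over $S$ as in~\eqref{eq:coin}, we obtain
\begin{equation}\label{eq:slack}
\E_S[W(S)]-\UFM\;\ge\;\frac1n\sum_j\pi_j(N)-\E_S\E[(z-M_S)^+].
\end{equation}

\emph{The right side of~\eqref{eq:slack} is positive.} By the last claim of Proposition~\ref{prop:key} and then a union bound,
\[
\sum_j\pi_j(N)\ge\sum_j\E[(w_j-M^z_{N\setminus j})^+]=\int_z^\infty\sum_j(1-G_j)\prod_{i\ne j}G_i\,dx\ge\int_z^\infty A\,(1-A)^+\,dx>0 .
\]
If $r=\infty$, then $M_S\ge w_1\ge z$ almost surely, and the claim follows. Suppose $r<\infty$. By~\eqref{eq:dens}, $|A'|\le nr$ almost everywhere on $[z,\infty)$, where $A$ falls from $\tau>1$ to $0$. So the last integral is at least $\frac1{nr}\int_0^1t(1-t)\,dt$, and the first term of~\eqref{eq:slack} is at least $1/(6n^2r)$.

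For $x\le z$, log-concavity gives $G_1(x)\le a_1e^{r(x-z)}$, and $G_i(x)\le a_i$ for the other providers. Since $1\in S$, the second term of~\eqref{eq:slack} is
\[
\E_S\int_{-\infty}^z\prod_{i\in S}G_i(x)\,dx\le\frac1r\,\E_S\prod_{i\in S}a_i=\frac1r\prod_j\big(1-\theta_j(1-a_j)\big)\le\frac{e^{-\tau/2}}r=\frac1{7n^2r}.
\]
Hence $\E_S[W(S)]>\UFM$.

\emph{Rounding.} We finish with pipage rounding~\cite{AS,CCPV}. Keep $\theta_1=1$ and regard $\E_S[W(S)]$ as a multilinear function of the other $\theta_j$. It is non-decreasing, so we may raise coordinates until they sum to $k$ (counting $\theta_1$). Its mixed second derivatives are non-positive, since a plan adds less to a larger menu. So it is convex along every direction $e_i-e_j$. As the sum is an integer, fractional coordinates never occur alone. Take two of them and move along $e_i-e_j$ to the better endpoint in the cube. This preserves the sum, does not lower the value, and makes one more coordinate integral. Repeating, we reach a set $S$ of size $k$ with $W(S)>\UFM$.
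\end{proof}

\appendix
\section{Calculations for Examples}\label{app:examples}

We prove the three parts of Proposition~\ref{prop:examples} in order.

\begin{proof}[Proof of part 1]
Let $F(x)=x^\beta$ on $[0,1]$ with $\beta\ge1$, which has a log-concave density. Here $V_m=1-1/(\beta m+1)$ and $1/p=n(n-1)\beta^2/(\beta n-1)$, so
\[
\frac{V_n-V_k}p=\frac{\beta^3\,n(n-1)(n-k)}{(\beta k+1)(\beta n+1)(\beta n-1)}.
\]
As $\beta\to\infty$ this tends to $\frac{(n-1)(n-k)}{nk}$, which is at least $\frac{n+1}n>1$ when $k\le(n-1)/2$. For the uniform distribution, $\beta=1$, it equals $\frac{n(n-k)}{(n+1)(k+1)}$, which is at least $\frac{n+2}{n+1}>1$ when $k\le n/2-1$.
\end{proof}

\begin{proof}[Proof of part 2]
Choose $\alpha\in(0,1)$ so small that $\alpha^{\alpha/\gamma}>1-1/n$, where $\gamma:=1-\alpha$. Let $1-F_1(x)=(1+\gamma x)^{-1/\gamma}$ for $x\ge0$. This distribution has decreasing density, mean $1/\alpha$, and inverse hazard rate $1+\gamma x$, so it is regular. Let the other values be exponential with mean $\varepsilon\le1$.

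Let every $j\ge2$ charge $\varepsilon$. Provider~1's payoff is continuous, is positive at positive prices, and tends to $0$ as his price grows. So he has a best response $p_1>0$. Because $n\ge3$, each $j\ge2$ has a rival who also charges $\varepsilon$. Thus $Y_j\ge0$ and $d_j=\varepsilon s_j>0$. By Corollary~\ref{cor:quasi}, these prices form an equilibrium.

We claim that $p_1\le(1+n\varepsilon)/\alpha$. This is clear if $p_1<\varepsilon$. Otherwise $Y_1\ge0$ and $\E[Y_1]\le p_1+n\varepsilon$. The first-order condition and the monotonicity of $f_1$ give
\[
p_1\E[f_1(Y_1)]=\E[(1+\gamma Y_1)f_1(Y_1)]\le\big(1+\gamma(p_1+n\varepsilon)\big)\,\E[f_1(Y_1)],
\]
and the claim follows. Therefore
\[
\UFM\ge\E[(v_1-p_1)^+]-\varepsilon=\frac{(1+\gamma p_1)^{-\alpha/\gamma}}\alpha-\varepsilon\ge\frac{\alpha^{\alpha/\gamma}}\alpha-o(1)\qquad(\varepsilon\to0).
\]
Under Limited Entry, provider~1 is admitted with probability $k/n$, so $U_k\le(1-1/n)/\alpha+n\varepsilon$. For small $\varepsilon$ this is below $\UFM$.
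\end{proof}

\begin{proof}[Proof of part 3]
Start with $n$ independent exponential values of mean $1$, and add a constant $\Delta>0$ to $v_1$ and $v_2$. The marginals are bi-log-concave and their supports overlap. The equilibrium is unique, so $p_1=p_2$. Then $Y_1\ge v_2\ge\Delta$, and the hazard rate of $F_1$ equals $1$ on $[\Delta,\infty)$. So $p_1=1$ and $\UFM\ge\E[v_1]-1=\Delta$.

For $k\le n-2$, providers 1 and 2 are both excluded with probability at least $\eta:=1/\binom n2$. Hence $U_k\le(1-\eta)\Delta+n$, which is below $\Delta$ once $\Delta>n/\eta$.
\end{proof}

\end{document}
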